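\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Circumference, connectivity and maximum degree via cycle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long a cycle must a $k$-connected graph with $n$ vertices and maximum degree $\Delta$ contain? For $k=2$ the answer is logarithmic in $n$ (Bondy and Entringer, 1980). For $k=3$ it is a power of $n$ whose exponent is asymptotic to $\log 2/\log\Delta$, by work of Jackson and Wormald (1993) and of Chen, Gao, Yu and Zang (2006). For $k\ge4$, the best known exponent has been the one inherited from $k=3$. We determine the exponent asymptotically for all connectivities: it equals $(1+o(1))\log(k-1)/\log\Delta$ as $\Delta\to\infty$, uniformly for $3\le k\le\Delta$. In particular, the shortness exponent of $r$-regular $r$-connected graphs, studied by Jackson and Parsons (1982), tends to $1$ with $r$. The previous lower bound tended to $0$.

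Our proofs repeatedly rebuild a packing of disjoint cycles, using depth-first search trees, contraction of path segments and Mader's theorem on disjoint paths.
\end{abstract}

\section{Introduction}
The \emph{circumference} $c(G)$ of a graph $G$ is the length of its longest cycle. Connectivity by itself says little about it: the complete bipartite graph $K_{k,n-k}$ is $k$-connected and has circumference only $2k$, however large $n$ is. This example depends on vertices of huge degree, and a classical line of research asks what happens once the degrees are bounded. Bondy and Entringer~\cite{BE} showed that $2$-connected $n$-vertex graphs of bounded maximum degree have circumference $\Omega(\log n)$, and that this cannot be improved. Bondy and Simonovits~\cite{BS} constructed $3$-connected cubic graphs of circumference $O(n^{\log8/\log9})$ and conjectured a polynomial lower bound. Jackson~\cite{J} proved their conjecture, and Liu, Yu and Zhang~\cite{LYZ} later raised his exponent to $0.8$.

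Such results are conveniently expressed through the \emph{shortness exponent} of Gr\"unbaum and Walther~\cite{GW}. For an infinite class of graphs, this is the limit inferior of $\log c(G)/\log|V(G)|$ as the order of $G$ in the class tends to infinity. For $3\le k\le\Delta$, let $\sigma(k,\Delta)$ be the shortness exponent of the $k$-connected graphs of maximum degree at most $\Delta$. Jackson and Wormald~\cite{JW} proved $\sigma(3,\Delta)\ge\log2/\log b$ with $b=6\Delta^2$, and conjectured that $b=\Delta-1$ is the truth for $\Delta\ge4$. Chen, Xu and Yu~\cite{CXY} reached $b=2(\Delta-1)^2+1$, and Chen, Gao, Yu and Zang~\cite{CGYZ} reached $b=\max\{64,4\Delta+1\}$. The last result determines $\sigma(3,\Delta)$ asymptotically.

For higher connectivity the problem has remained wide open. To our knowledge, no lower bound on $\sigma(k,\Delta)$ with $k\ge4$ has improved on the one for $k=3$. The gap is widest for $r$-regular $r$-connected graphs. Meredith~\cite{Me} showed that these need not be Hamiltonian, and Jackson and Parsons~\cite{JP} showed that their shortness exponent is less than $1$ for every $r\ge3$. But the lower bound from~\cite{CGYZ} is only about $\log2/\log r$, so it was not even known whether the exponent stays bounded away from $0$.

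\paragraph{Our results.} We determine $\sigma(k,\Delta)$ asymptotically in the entire range of $k$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\Delta_0$ such that for all $\Delta\ge\Delta_0$ and all $3\le k\le\Delta$,
\[
(1-\eps)\,\frac{\log(k-1)}{\log\Delta}\le\sigma(k,\Delta)\le\frac{\log(k-1)}{\log(\Delta-1)}.
\]
\end{theorem}

Taking $k=\Delta=r$ settles the limiting behaviour of the exponents of Jackson and Parsons.

\begin{corollary}
The shortness exponent of $r$-regular $r$-connected graphs tends to $1$ as $r\to\infty$.
\end{corollary}

The upper bound in Theorem~\ref{thm:main} comes from a straightforward extension of the known example for $k=3$, which we record in the appendix. The lower bound is the union of two results with different proofs. Both apply to all \emph{$K_{1,\Delta+1}$-free} graphs, meaning those with no induced $K_{1,\Delta+1}$. This class contains the graphs of maximum degree at most $\Delta$, and for $k=3$ it was studied in~\cite{JW2}.

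\begin{theorem}\label{thm:fixed}
For every $k\ge3$ there is a constant $C_k$ such that, for all $\Delta\ge k$, every $k$-connected $K_{1,\Delta+1}$-free graph $G$ on $n$ vertices satisfies
$c(G)=\Omega_{k,\Delta}\big(n^{\log(k-1)/\log(C_k\Delta)}\big)$.
\end{theorem}

\begin{theorem}\label{thm:large}
For every $\eps\in(0,1)$ there is $k_0$ such that, for all $\Delta\ge k\ge k_0$, every $k$-connected $K_{1,\Delta+1}$-free graph $G$ on $n$ vertices satisfies
\[
c(G)\ge\Big(\frac{n}{4k^3\Delta}\Big)^{1/p},\qquad\text{where }p=(1+\eps)\frac{\log\Delta}{\log k}.
\]
\end{theorem}

Theorem~\ref{thm:fixed} is best possible apart from the constant $C_k$. Our constant is large, so for $k=3$ and bounded degree it does not improve on~\cite{CGYZ}, and we do not determine the exact value of any $\sigma(k,\Delta)$. The main theorem follows in a few lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:fixed} and~\ref{thm:large}]
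The upper bound is Proposition~\ref{prop:upper}. We may assume $\eps<1$. Take $k_0$ from Theorem~\ref{thm:large}, and let $\Delta_0$ be so large that $C_k\le\Delta_0^{\eps}$ for all $3\le k<k_0$. Apply Theorem~\ref{thm:large} if $k\ge k_0$ and Theorem~\ref{thm:fixed} otherwise. In both cases $\sigma(k,\Delta)\ge\log(k-1)/((1+\eps)\log\Delta)$, and $1/(1+\eps)\ge1-\eps$.
\end{proof}

\paragraph{Merging disjoint cycles.} The results for $k=3$ cited above grow a single cycle by induction along small vertex cuts. We instead maintain many disjoint cycles and trade them for fewer, longer ones. This strategy was used recently by Segal and Verstra\"ete~\cite{SV} to find cycles of polynomial length in graphs of large toughness. Ma and Zhao~\cite{MZ} developed it into a criterion for linear circumference, which they applied to vertex-transitive graphs. In both papers, the hypothesis prevents a small set of vertices from separating the cycles from one another. Mader's theorem then supplies many disjoint connections between them.

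That step is unavailable here. Our graphs may have toughness about $k/\Delta$, and may have $k$-cuts with many huge components. Indeed, such cuts are what determines the exponent. Our proof of Theorem~\ref{thm:large} follows~\cite{SV,MZ} in using Mader's theorem and in giving up some cycles to connect the others. It adds an argument for the case where a small separating set does exist, and it replaces the iteration by one extremal choice. Theorem~\ref{thm:fixed} needs a different approach, since with only $k$ connections per cycle we must gain a factor of exactly $k-1$. In both proofs we contract segments of paths and cycles to raise the average degree of an auxiliary graph, a device also used by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}.

\paragraph{Key technical result and overview.} Theorem~\ref{thm:fixed} rests on the following lemma. The \emph{order} of a path or cycle is its number of vertices.

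\begin{lemma}\label{lem:key}
For all integers $k\ge3$ and $L\ge1$ there is $F$ such that the following holds for all $\Delta,w\ge k$. Let $G$ be a $k$-connected $K_{1,\Delta+1}$-free graph with $N\ge F$ disjoint cycles of order at least $w$. Then $G$ contains
\begin{itemize}
\item[(i)] at least $N/F$ disjoint paths, each of order at least $Lw$, or
\item[(ii)] disjoint cycles, each of order at least $(k-1)w$, with total order at least $Nw/(F\Delta)$.
\end{itemize}
\end{lemma}

To see where $k-1$ comes from, suppose that $k$ of the cycles send paths to the same $k$ vertices, in the same cyclic order. We can then thread all $k$ cycles together while omitting only a $1/k$ fraction of their vertices. At most $\Delta$ pairwise separated cycles compete for these $k$ vertices, which explains the factor $\Delta$. The work lies in showing that every other configuration is at least as good.

Section~\ref{sec:aux} collects our tools. In Section~\ref{sec:key} we prove Lemma~\ref{lem:key}, using a depth-first search tree to find a few paths whose removal separates many of the cycles. In Section~\ref{sec:fixed} we convert the paths of outcome~(i) back into cycles and deduce Theorem~\ref{thm:fixed}. Section~\ref{sec:large} contains the proof of Theorem~\ref{thm:large}.

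\paragraph{Notation and Terminology.} Graphs are finite and simple unless called multigraphs, and \emph{disjoint} means vertex-disjoint. We write $|H|$ for the order of $H$. A \emph{segment} is a subpath of a path or cycle. Two distinct vertices of a cycle $A$ cut it into two \emph{arcs}, and the longer arc has more than $|A|/2$ vertices. When $G$ is understood, $\Lambda(w)$ denotes the largest total order of a family of disjoint cycles in $G$, each of order at least $w$.

In a rooted tree, a path is \emph{vertical} if any two of its vertices are in the ancestor relation. It \emph{starts} at its vertex closest to the root. If $T$ is a depth-first search (DFS) tree of a connected graph $G$, then every edge of $G$ joins a vertex to one of its ancestors. Hence, for a subtree $T^*$ containing the root, $T-V(T^*)$ and $G-V(T^*)$ have the same components as vertex sets.

The assumption that $G$ is $K_{1,\Delta+1}$-free is used only in the following form.
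\begin{itemize}
\item[$(\ast)$] Given disjoint vertex sets with no edges between them, every vertex outside these sets has neighbours in at most $\Delta$ of them.
\end{itemize}

\section{Auxiliary results}\label{sec:aux}
Besides the theorems of Menger and of Erd\H{o}s and Szekeres, we use three classical results.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
Let $t\ge3$ be an integer. A graph on $v\ge1$ vertices with no cycle of length at least $t$ has at most $(t-1)(v-1)/2$ edges.
\end{theorem}

\begin{theorem}[Bondy and Locke~\cite{BL}]\label{thm:BL}
A $3$-connected graph containing a path with $\ell$ edges has a cycle of length at least $2\ell/5$.
\end{theorem}

For a family $\mathcal T$ of disjoint vertex sets, a \emph{$\mathcal T$-path} is a path that joins two different sets of $\mathcal T$ and has no internal vertex in any of them. The next statement is a standard consequence of Mader's min-max formula~\cite{Ma}. The short deduction can be found in~\cite[Section~2]{MZ}.

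\begin{theorem}[Mader]\label{thm:mader}
If the maximum number of disjoint $\mathcal T$-paths is $\nu$, then some set of at most $2\nu$ vertices meets every $\mathcal T$-path.
\end{theorem}

Our first lemma provides the packing from which both proofs start.

\begin{lemma}\label{lem:start}
For $k\ge3$, every $k$-connected $K_{1,\Delta+1}$-free graph on $n$ vertices has $\Lambda(k)\ge n/(k^2\Delta+1)$.
\end{lemma}
\begin{proof}
Let $U$ be the vertex set of a maximal family of disjoint cycles of order at least $k$, and let $W=V(G)\setminus U$. By Theorem~\ref{thm:EG}, the graph $G[W]$ has at most $(k-1)|W|/2$ edges. So at least $|W|/k$ of its vertices have degree less than $k$ in $G[W]$, and among them there is an independent set of size at least $|W|/k^2$. Each vertex of this set has a neighbour in $U$. Now $(\ast)$ gives $|W|/k^2\le\Delta|U|$.
\end{proof}

The next two lemmas pack long cycles and paths into auxiliary graphs.

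\begin{lemma}\label{lem:pack}
Let $\Gamma$ be a graph with at most $v$ vertices, at least $e\ge2v$ edges and maximum degree at most $D$. Then $\Gamma$ contains disjoint cycles, each of length at least $e/v$, that together cover at least $e/(2D)$ vertices.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint cycles of length at least $\lfloor e/v\rfloor+1\ge3$. By Theorem~\ref{thm:EG}, at most $e/2$ edges avoid these cycles. So their vertices meet at least $e/2$ edges.
\end{proof}

\begin{lemma}\label{lem:zigzag}
For every $M\ge2$ there is $B=B(M)\ge4$ with the following property. Suppose a multigraph consists of at most $u$ disjoint paths together with a matching of $q\ge Bu$ further edges on their vertices. Then it contains at least $q/B$ disjoint paths, each using at least $M$ matching edges.
\end{lemma}
\begin{proof}
Put $b=6(M+1)M^3$ and $B=2(M+1)b$. Cut the paths into at most $u+2q/b\le3q/b$ segments, each containing at most $b$ ends of matching edges. Call a set of at most $M+1$ segments \emph{useful} if these segments and the matching edges on them contain a path using $M$ matching edges. Take a maximal family of pairwise disjoint useful sets, and suppose it has fewer than $q/B$ members. Then at least $q/2$ matching edges have both ends in the remaining segments.

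Let $\Gamma$ be the simple graph on the remaining segments in which two segments are adjacent if a matching edge joins them. A path with $M$ edges in $\Gamma$ would give another useful set. So every subgraph of $\Gamma$ has a vertex of degree less than $M$, and $\Gamma$ has at most $3Mq/b$ edges. Group the remaining matching edges by the one or two segments containing their ends. There are at most $3(M+1)q/b$ groups, so one of them has at least $M^3$ edges.

Lay the one or two segments of this group along a line, one after the other, and view its edges as intervals. If $M$ of the intervals are pairwise disjoint, then there is only one segment, and we can walk along it using these edges as shortcuts. Otherwise $M^2$ of the intervals share a point. By the Erd\H{o}s--Szekeres theorem, these include edges $l_1r_1,\dots,l_Mr_M$ for which the left ends $l_i$ increase and the right ends $r_i$ are monotone. All left ends precede all right ends. Hence we can traverse these edges in turn, moving along the segments from $r_1$ to $r_2$, from $l_2$ to $l_3$, from $r_3$ to $r_4$, and so on. In both cases we have found another useful set, a contradiction.
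\end{proof}

We will apply the last lemma of this section to DFS trees.

\begin{lemma}\label{lem:tree}
Let $M,m\ge2$ be integers, let $T$ be a rooted tree, and let $X\subseteq V(T)$ satisfy $|X|\ge M2^{m+1}$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are at least $|X|/(2M)$ disjoint vertical paths, each starting in $X$ and containing $M$ vertices of $X$.
\item[(b)] For some $u\ge1$ there is a subtree $T^*$ that contains the root and whose vertices are covered by at most $u$ disjoint paths of $T^*$, such that $X$ meets at least $\max\{mu,\,|X|/(M2^{m+2})\}$ components of $T-V(T^*)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y$ be the set of vertices of $X$ with no proper descendant in $X$. Then $X$ is covered by $|Y|$ disjoint vertical paths. If $|Y|\le|X|/(2M)$, these contain at least $|X|/M-|Y|\ge|X|/(2M)$ disjoint subpaths as in~(a). So assume that $|Y|>|X|/(2M)\ge s$, where $s=2^m$.

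As long as at least $s$ vertices of $Y$ are unused, choose a vertex $v$, as far from the root as possible, whose subtree contains at least $s$ unused vertices of $Y$. Let $Y_v$ be the set of these vertices, and declare them used. Let $u$ be the number of rounds. At the end, at least half of $Y$ is used.

For each chosen $v$ we find a vertical path $Q_v$ that starts at $v$, ends at a proper ancestor of a vertex of $Y_v$, and is such that $Y_v$ meets at least $\max\{m,|Y_v|/s\}$ components of $T-V(Q_v)$. The subtree of each child of $v$ contains fewer than $s$ vertices of $Y_v$. So if $|Y_v|\ge ms$, we can take $Q_v=v$. Otherwise, walk down from $v$, always moving to the child whose subtree contains the most vertices of $Y_v$, until we reach $Y_v$. Let $Q_v$ be this walk without its last vertex. Consider a step at which the subtrees of $d$ children meet $Y_v$. It leaves $d-1$ of these subtrees behind, and it retains at least a fraction $1/d\ge2^{-(d-1)}$ of the vertices of $Y_v$ currently below us. Thus we leave behind at least $\log_2|Y_v|\ge m\ge|Y_v|/s$ subtrees, as required.

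Let $T^*$ be the union of the paths from the root to the ends of the paths $Q_v$. It avoids $Y$ and has at most $u$ leaves other than the root, so it is covered by at most $u$ disjoint vertical paths. It contains every $Q_v$. Moreover, if $v$ was chosen before $v'$, then $Y_v$ lies below $v\in V(T^*)$ while no vertex of $Y_{v'}$ does. So $Y_v$ and $Y_{v'}$ meet different components of $T-V(T^*)$. Summing over all rounds, $Y$ meets at least $\max\{mu,|Y|/(2s)\}$ components, which gives~(b).
\end{proof}

\section{Key technical lemma}\label{sec:key}
\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $B=B(2L)$ be as in Lemma~\ref{lem:zigzag}, and set
\[
M=2L+1,\qquad R=2k+k\cdot k!\cdot4^k,\qquad b_i=(1000k^2R)^i\quad(0\le i\le k+1),\qquad m=18kb_kB.
\]
Take $F$ large in terms of these constants. We call the $N$ given cycles \emph{members}.

Run a depth-first search of $G$ with the following rule: on reaching a member for the first time, walk all the way around it. In the resulting DFS tree $T$, the vertices of each member $A$ form a vertical path. Let $a_A$ and $x_A$ be the first and second vertices of this path. Apply Lemma~\ref{lem:tree} to the set $X$ of all the vertices $x_A$.

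Suppose that (a) holds, and consider one of the vertical paths, passing through $x_{A_1},\dots,x_{A_M}$ in this order. For $i\ge2$, it meets $A_i$ in a segment from $a_{A_i}$ to some other vertex of $A_i$. None of the other vertical paths meets $A_i$, as it would have to contain $a_{A_i}$ or start at $x_{A_i}$. So we may replace this segment by the longer arc of $A_i$ with the same ends. This produces at least $N/(2M)$ disjoint paths of order at least $(M-1)w/2=Lw$, and (i) holds.

We may therefore assume that (b) holds. This gives a subtree $T^*$, covered by at most $u$ disjoint paths, and a family $\mathcal A$ of
\[
q\ge\max\{mu,\,N/(M2^{m+2})\}
\]
members $A$ whose vertices $x_A$ lie in distinct components $D_A$ of $G-V(T^*)$. For $A\in\mathcal A$, all of $A-a_A$ lies in $D_A$, and $a_A$ lies in $D_A$ or in $T^*$.

Fix $A\in\mathcal A$. By Menger's theorem, there are $k$ disjoint paths from $A$ to another member of $\mathcal A$, each meeting $A$ only in its first vertex. Each of them meets $T^*$, and we stop it at its first vertex in $T^*$. If $a_A\in V(T^*)$, we may assume that one of the paths is the single vertex $a_A$: if none contains $a_A$, replace one of them by $a_A$. We call these $k$ paths the \emph{legs} of $A$, and their last vertices the \emph{feet} of $A$. Apart from its foot, each leg lies in $D_A$. The \emph{load} of a vertex of $T^*$ is the number of members of $\mathcal A$ of which it is a foot. Every foot of $A$ has a neighbour in $D_A$, so all loads are at most $\Delta$ by $(\ast)$.

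We next create a gap between small and large loads. A member has $k$ feet, so their loads miss one of the $k+1$ intervals $[b_i,b_{i+1})$ with $0\le i\le k$. Fix an interval $[b,b')=[b_i,b_{i+1})$ that is missed by at least $q/(k+1)$ members of $\mathcal A$. Call a vertex of $T^*$ \emph{light} if its load is less than $b$, and \emph{heavy} if its load is at least $b'$. Let $h\le kq/b'$ be the number of heavy vertices. The \emph{type} of a member is $0$, $1$ or $2$ according as it has no, one, or at least two light feet.

\begin{claim}\label{clm:clean}
There are $t\in\{0,1,2\}$ and a family $\mathcal A'\subseteq\mathcal A$ of $q'\ge q/(18kb)$ members of type $t$, each with $t$ of its light feet marked, such that:
\begin{itemize}
\item every foot of a member of $\mathcal A'$ is light or heavy, and no member of $\mathcal A'$ contains a heavy vertex;
\item if $A\in\mathcal A'$ and $a_A\in V(T^*)$, then $a_A$ is a marked foot of $A$;
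\item no two members of $\mathcal A'$ share a marked foot.
\end{itemize}
Moreover, $q'\ge Bu$ and $q'\ge50Rh$.
\end{claim}
\begin{proof}
Among the members missing $[b,b')$, discard the at most $h$ that contain a heavy vertex. At least $q/(3k)$ remain, and at least $q/(9k)$ of these have the same type $t$. If $A$ is one of them and $a_A\in V(T^*)$, then $a_A$ is a foot of $A$ that is not heavy, so it is light. Hence we can mark $t$ light feet of each of these members so that the second condition holds. Each of them shares a marked foot with fewer than $2b-1$ others. So we can greedily keep a $1/(2b)$ fraction of them satisfying the third condition. The last two inequalities follow from $q\ge mu$, $b\le b_k$ and $h\le q/(1000kRb)$.
\end{proof}

Suppose first that $t=2$. For each $A\in\mathcal A'$, join its two marked feet by the corresponding legs and the longer arc of $A$ between them. By Claim~\ref{clm:clean}, these $q'$ paths are disjoint and meet $T^*$ only at their ends. Each has at least $w/2$ vertices. Regard them as the edges of a matching on the paths covering $T^*$. Lemma~\ref{lem:zigzag} gives at least $q'/B$ disjoint paths in $G$, each containing $2L$ of them. So (i) holds.

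From now on let $t\le1$. We construct subgraphs called \emph{gadgets}, which are pairwise disjoint outside the set of heavy vertices. Each gadget \emph{links} certain pairs of heavy vertices.

If $t=0$, a gadget is a member of $\mathcal A'$ together with its legs. It links every pair of its $k$ feet.

If $t=1$, delete the heavy vertices from the paths covering $T^*$. This leaves at most $u+h$ paths. Along each of them, pair up consecutive marked feet, leaving at most one unpaired. For each pair, form a gadget from the two members, their legs, and the segment between the two marked feet. These segments are disjoint and have no marked foot in their interior, so they meet the members of $\mathcal A'$ only at their ends. Let $S$ and $S'$ be the sets of heavy feet of the two members, so that $|S|=|S'|=k-1$. The gadget links every pair $\{v,v'\}$ with $v\in S$, $v'\in S'$ and $v\ne v'$. The number of gadgets is at least $(q'-u-h)/2\ge q'/4$.

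By taking longer arcs, we see that each pair linked by a gadget is joined by a path in that gadget with no internal heavy vertex. This path has at least $w/2$ internal vertices if $t=0$, and at least $w$ if $t=1$. The proof of the next claim begins with an assignment argument familiar from the study of Berge cycles; see~\cite{FKL}.

\begin{claim}\label{clm:ring}
The union of any collection of more than $Rh$ gadgets contains a cycle of order at least $\max\{(k-1)w,\,jw/2\}$, where $j\ge2$ is the number of heavy vertices on the cycle.
\end{claim}
\begin{proof}
Assign as many of the gadgets as possible to distinct pairs that they link. The assigned pairs form a simple graph $\Gamma$ on the heavy vertices. A cycle of length $j$ in $\Gamma$ lifts to a cycle of $G$ with $j$ heavy vertices. Its order is at least $jw/2$ if $t=0$, and at least $jw$ if $t=1$. So we may assume that $\Gamma$ has no cycle of length at least $2k-2$. Then every subgraph of $\Gamma$ has a vertex of degree at most $2k-4$. It follows that $\Gamma$ has at most $2kh$ edges and at most $4^kh$ cliques of size $k$. In particular, more than $k\cdot k!\cdot4^kh$ gadgets are unassigned. Every pair linked by an unassigned gadget is an edge of $\Gamma$.

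Let $t=0$. The feet of an unassigned gadget form a clique of size $k$ in $\Gamma$. After orienting each member, the starting points of its legs give a cyclic order on its feet. Hence some $k$ members $A_1,\dots,A_k$ have the same feet $v_1,\dots,v_k$ in the same cyclic order. Take all indices modulo $k$. Let $d_i(A)$ be the number of edges on the arc of $A$ running forwards from the leg to $v_i$ to the leg to $v_{i+1}$. Then $\sum_id_i(A)=|A|$. For a shift $s$, join each $v_i$ to $v_{i+1}$ through the complementary arc of $A_{i+s}$. This gives a cycle of order at least $\sum_i\big(|A_{i+s}|-d_i(A_{i+s})\big)$. The average of this quantity over the $k$ shifts is $(1-1/k)\sum_i|A_i|\ge(k-1)w$. Since $j=k$ and $k-1\ge k/2$, one of the shifts gives the required cycle.

Let $t=1$, and take an unassigned gadget, with sets $S$ and $S'$. If $|S\cup S'|=2$, then $k=3$ and $S=S'$. This gadget and the one assigned to the pair $S$ then give a cycle with $j=2$ and order at least $2w$. If $|S\cup S'|\ge3$, the linked pairs contain a cycle through all of $S\cup S'$: alternate between the equally large sets $S\setminus S'$ and $S'\setminus S$, and then pass through $S\cap S'$. This is a cycle of length $j\ge k-1$ in $\Gamma$, and it lifts to a cycle of order at least $jw$.
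\end{proof}

There are at least $q'/4$ gadgets, and $q'/8>Rh$. As long as at least $q'/8$ gadgets remain, take a cycle from Claim~\ref{clm:ring} and delete every gadget that contains one of its $j$ heavy vertices. This deletes at most $j\Delta$ gadgets, including all those used by the cycle. So the cycles we obtain are disjoint, and their values of $j$ sum to at least $q'/(8\Delta)$. Each has order at least $(k-1)w$, and their total order is at least $q'w/(16\Delta)$. Thus (ii) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}
To iterate Lemma~\ref{lem:key}, we need a companion statement that starts from paths.

\begin{lemma}\label{lem:paths}
For every integer $L\ge1$ there is $F$ such that the following holds for all $\Delta\ge3$ and $\ell\ge100$. Let $G$ be a $3$-connected $K_{1,\Delta+1}$-free graph with $N\ge F$ disjoint paths of order at least $\ell$. Then $G$ has at least $N/F$ disjoint paths of order at least $L\ell$, or $\Lambda(\ell/50)\ge N\ell/(F\Delta)$.
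\end{lemma}
\begin{proof}
Run a depth-first search which, on reaching one of the given paths for the first time, follows it to its farther end. The DFS tree $T$ then contains $N$ disjoint vertical paths of order at least $\ell/2$. Let $X$ consist of one middle vertex from each. Counting this vertex in both halves, the upper and the lower half of each path have at least $\ell/4$ vertices. Apply Lemma~\ref{lem:tree} with $M=4L+1$ and $m=8$.

A vertical path through $M$ vertices of $X$ contains the upper halves belonging to all but the first of them. It therefore has order at least $L\ell$, and we are done in case~(a).

In case~(b) we get $T^*$, $u$, and $q\ge\max\{8u,N/(2^{10}M)\}$ components of $G-V(T^*)$, each containing a path of order at least $\ell/4$. If at least half of them contain a cycle of order at least $\ell/50$, we are done.

Let $D$ be one of these components containing no such cycle, and let $Z$ be the set of its vertices with a neighbour in $T^*$. Add to $D$ a triangle of new vertices, each adjacent to all of $Z$. The resulting graph is $3$-connected. Indeed, after we delete any two vertices, some new vertex survives, and every surviving vertex of $D$ can still reach $Z$ inside $D$ because $G$ is $3$-connected. By Theorem~\ref{thm:BL}, this graph has a cycle of order at least $\ell/10-1$, which must use a new vertex. Removing the new vertices leaves a path in $D$ with both ends in $Z$ and order at least $(\ell/10-4)/3\ge\ell/50$. Attach each end of this path to a neighbour in $T^*$, and call the result an \emph{ear}. The two attachment vertices may coincide.

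We now have $r\ge q/2\ge4u$ ears, in distinct components. By $(\ast)$, each vertex of $T^*$ carries at most $2\Delta$ attachments. Cut the paths covering $T^*$ into segments, ending a segment as soon as it carries at least $8$ attachments. There are at most $u+2r/8\le r/2$ segments, and each carries at most $7+2\Delta\le5\Delta$ attachments. Contract each segment and view the ears as edges. This gives a multigraph with $r$ edges, at most $r/2$ vertices and maximum degree at most $5\Delta$.

Take a maximal family of disjoint cycles in this multigraph, allowing loops and cycles of length two. What remains is a forest, so it has at most $r/2$ edges. Hence the cycles cover at least $r/(10\Delta)$ vertices, and they use equally many ears. They lift to disjoint cycles of $G$, each containing an ear. So $\Lambda(\ell/50)\ge r\ell/(500\Delta)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
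Let $F$ be large enough for Lemma~\ref{lem:key} with $L=50k(k-1)$ and for Lemma~\ref{lem:paths} with $L=k-1$. Put $C_k=2k^2F$. Let $\pi(\ell)$ be the maximum number of disjoint paths of order at least $\ell$ in $G$. For $w\ge k$, define
\[
\mu(w)=\max\{\Lambda(w)/w,\ \pi(50kw)\}.
\]
We claim that
\begin{equation}\label{eq:step}
\mu(w)\ge C_k\quad\Longrightarrow\quad\mu((k-1)w)\ge\frac{\mu(w)}{C_k\Delta}.
\end{equation}
If $\mu(w)=\pi(50kw)$, this follows from either outcome of Lemma~\ref{lem:paths} with $\ell=50kw$. Otherwise, take a family of cycles attaining $\Lambda(w)=\mu(w)w$. If its cycles of order at least $(k-1)w$ make up half of its total order, then $\mu((k-1)w)\ge\mu(w)/(2k)$. If not, the family has $N\ge\mu(w)/(2k)\ge F$ cycles. Either outcome of Lemma~\ref{lem:key} then gives $\mu((k-1)w)\ge N/(kF\Delta)$. This proves~\eqref{eq:step}.

Let $w_j=k(k-1)^j$, and let $j\ge0$ be minimal with $\mu(w_j)<C_k$. By~\eqref{eq:step} and Lemma~\ref{lem:start},
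\[
C_k>\mu(w_j)\ge\frac{n}{k(k^2\Delta+1)(C_k\Delta)^j}>0.
\]
In particular, $(C_k\Delta)^j=\Omega_{k,\Delta}(n)$. Since $\mu(w_j)>0$, the graph $G$ has a cycle of order at least $w_j$ or a path of order at least $50kw_j$. In the latter case, Theorem~\ref{thm:BL} again gives a cycle of order at least $w_j$. Hence
\[
c(G)\ge(k-1)^j=\big((C_k\Delta)^j\big)^{\log(k-1)/\log(C_k\Delta)},
\]
and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}
When $k$ is comparable to $\Delta$, the loss of the constant $C_k$ in each round is too costly. We avoid it by charging a fee for each cycle in the packing and choosing the fee optimally.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose an integer $K$ large in terms of $\eps$, and then $k_0$ large in terms of $K$ and $\eps$. Note that $p\ge1+\eps$. For real $x\ge k-1$, define
\[
\Phi(x)=\max_{\mathcal F}\sum_{A\in\mathcal F}(|A|-x),
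\]
where $\mathcal F$ ranges over all families of disjoint cycles in $G$, including the empty family. The function $\Phi$ is continuous and vanishes for $x\ge n$. By Lemma~\ref{lem:start},
\[
\Phi(k-1)\ge\frac{\Lambda(k)}{k}\ge\frac{n}{k(k^2\Delta+1)}.
\]
Choose $w\ge k-1$ maximising $w^{p-1}\Phi(w)$. Let $\mathcal F$ attain $\Phi(w)$, with all of its cycles having order greater than $w$, and so at least $k$. We call these cycles \emph{members}, and put $N=|\mathcal F|\ge1$.

It suffices to show that $N\le3$. Indeed, in that case $c(G)>w$ and $c(G)\ge\Phi(w)/3$, so
\[
c(G)^p\ge\frac{w^{p-1}\Phi(w)}{3}\ge\frac{\Phi(k-1)}{3}\ge\frac{n}{4k^3\Delta}.
\]
Suppose for a contradiction that $N\ge4$. We first record what the extremal choice gives.

\begin{claim}\label{clm:extremal}
The members have total order at most $3Nw/\eps$. Moreover, for every $g\ge2$,
\[
\Lambda(gw)\le\frac4\eps\Big(\frac g2\Big)^{1-p}Nw.
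\]
\end{claim}
\begin{proof}
We have $\Phi(w)-Nw\le\Phi(2w)\le2^{1-p}\Phi(w)\le(1-\eps/2)\Phi(w)$. Hence $\Phi(w)\le2Nw/\eps$, and the total order $\Phi(w)+Nw$ is at most $3Nw/\eps$. A cycle $A$ of order at least $gw$ satisfies $|A|-gw/2\ge|A|/2$. Therefore $\Lambda(gw)\le2\Phi(gw/2)\le2(g/2)^{1-p}\Phi(w)$.
\end{proof}

A \emph{connection} is a path that joins two different members and has no internal vertex on any member. A segment of a member is \emph{short} if it has at most $w/2$ vertices.

\begin{claim}\label{clm:merge}
No two disjoint connections join the same pair of short segments.
\end{claim}
\begin{proof}
Suppose they do, and let the segments lie on the members $A$ and $A'$. In each segment, delete the edges and internal vertices between the ends of the two connections. What remains of $A\cup A'$ forms, together with the connections, a cycle of order greater than $|A|+|A'|-w$. Replacing $A$ and $A'$ by this cycle increases the sum defining $\Phi(w)$, a contradiction.
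\end{proof}

For each member $A$, add to $G$ a set $T_A$ of $K$ new vertices, each adjacent to all of $V(A)$. Let $\mathcal T=\{T_A:A\in\mathcal F\}$.

\begin{claim}\label{clm:few}
There are at most $KN/4$ disjoint $\mathcal T$-paths.
\end{claim}
\begin{proof}
Suppose there are more, and orient each of them. A path starting in $T_A$ has its second vertex on $A$ and later reaches another member. Take its first vertex on another member, and the last vertex on $A$ before that. The subpath between these two vertices is a connection, and we call $A$ its \emph{origin}. We obtain more than $KN/4$ disjoint connections, and each member is the origin of at most $K$.

A random bipartition shows that we can divide the members into \emph{sources} and \emph{sinks} so that at least $KN/16$ of these connections run from a source to a sink. Discard the other connections. By Claim~\ref{clm:extremal}, at most $3N/100$ members have order greater than $100w/\eps$. Discard also the connections with such an origin. At least $KN/32$ connections remain.

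Cut each sink into short segments containing at most $K$ ends of connections each. We can do this so that every segment of a sink, apart from the last, has at least $w/3$ vertices or exactly $K$ ends. The number of segments is then at most $N+9N/\eps+N\le11N/\eps$.

Let $\Gamma$ be the simple bipartite graph between the sources and these segments, in which adjacency means being joined by a remaining connection. A source of order at most $100w/\eps$ can be cut into at most $301/\eps$ short segments. So by Claim~\ref{clm:merge}, each edge of $\Gamma$ accounts for at most $301/\eps$ connections. Thus $\Gamma$ has at least $\eps KN/10^4$ edges, at most $12N/\eps$ vertices and maximum degree at most $K$.

Disjoint cycles of $\Gamma$ lift to disjoint cycles of $G$, where we pass through each source along the longer arc. A cycle of length $t$ visits $t/2$ sources, so its lift has order at least $tw/4$. Lemma~\ref{lem:pack} now gives
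\[
\Lambda(gw)\ge\frac{\eps Nw}{8\cdot10^4},\qquad\text{where }g=\frac{\eps^2K}{48\cdot10^4}.
\]
On the other hand, Claim~\ref{clm:extremal} gives $\Lambda(gw)\le(4/\eps)(g/2)^{-\eps}Nw$. For $K$ large in terms of $\eps$, these bounds contradict each other.
\end{proof}

By Theorem~\ref{thm:mader}, some set $J$ of at most $KN/2$ vertices meets all $\mathcal T$-paths. Call a member $A$ \emph{free} if $T_A\not\subseteq J$. At least $N/2\ge2$ members are free, and every path of $G$ between two different free members meets $J$. For a free member $A$, let $D_A$ be the union of the components of $G-J$ that meet $A$. These sets are disjoint and have no edges between them. Call a free member \emph{good} if fewer than $k/2$ of its vertices lie in $J$. At most $KN/k\le N/4$ members have $k/2$ or more vertices in $J$, so at least $N/4$ members are good.

For a good member $A$, take $k$ disjoint paths from $A$ to another free member, each meeting $A$ only in its first vertex. Stop each path at its first vertex in $J$, and discard those that start in $J$. At least $k/2$ paths remain. As before, we call them the \emph{legs} of $A$ and their last vertices its \emph{feet}. The feet lie in $J\setminus V(A)$, and all other vertices of the legs lie in $D_A$.

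Make each good member \emph{active} independently with probability $1/2$. Keep a leg if its member is active and its foot lies on no active member. Each leg is kept with probability at least $1/4$, so we may fix an outcome with at least $kN/32$ kept legs. These legs define a simple bipartite graph $\Gamma$ between the active members and the feet. It has at most $N+KN/2\le KN$ vertices. Members have degree at most $k\le\Delta$ in $\Gamma$, and feet have degree at most $\Delta$ by $(\ast)$.

Kept legs of different members can meet only at their feet, and these feet avoid all active members. So disjoint cycles of $\Gamma$ again lift to disjoint cycles of $G$, and a cycle of length $t$ lifts to one of order at least $tw/4$. With $g=k/(128K)$, Lemma~\ref{lem:pack} and Claim~\ref{clm:extremal} give
\[
\frac{kNw}{256\Delta}\le\Lambda(gw)\le\frac4\eps\Big(\frac{k}{256K}\Big)^{1-p}Nw.
\]
Rearranging,
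\[
\Big(\frac{k}{256K}\Big)^p\cdot\frac K\Delta\le\frac4\eps.
\]
But $k/(256K)\ge k^{1/(1+\eps)}$ because $k\ge k_0$, and $k^{p/(1+\eps)}=\Delta$. So the left-hand side is at least $K>4/\eps$. This contradiction shows that $N\le3$ and completes the proof.
\end{proof}

\appendix
\section{Proof of the upper bound in Theorem~\ref{thm:main}}
The construction below adapts the tree-like examples behind the conjecture of Jackson and Wormald~\cite{JW} to general $k$. We do not regard it as new.

\begin{proposition}\label{prop:upper}
For all $3\le k\le\Delta$, we have $\sigma(k,\Delta)\le\log(k-1)/\log(\Delta-1)$.
\end{proposition}
\begin{proof}
Let $T$ be the rooted tree in which all leaves have depth $h\ge1$ and all other vertices have degree $\Delta$. Form $G$ from $k$ disjoint copies of $T$ by turning the $k$ copies of each leaf into a clique. Then $G$ has maximum degree $\Delta$ and at least $(\Delta-1)^h$ vertices.

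To see that $G$ is $k$-connected, delete fewer than $k$ vertices. Some copy of $T$ is untouched, and every surviving leaf lies in it or has a neighbour in it. Every other surviving vertex has $\Delta\ge k$ paths to leaves of its own copy that share only their first vertex. One of these paths survives, so the remaining graph is connected.

For $t\in V(T)$, let $G_t$ be the subgraph induced by the copies of $t$ and of its descendants. Let $C$ be a cycle of $G$, and let $t_0$ be the lowest vertex of $T$ with $C\subseteq G_{t_0}$. Deleting the $k$ copies of a vertex $t$ breaks $C$ into at most $k$ pieces. Each piece lies in $G_{t'}$ for a single child $t'$ of $t$, or lies outside $G_t$. Thus $C$ meets $G_{t'}$ for at most $k$ children $t'$ of $t_0$. If $t$ is a proper descendant of $t_0$, then some piece lies outside $G_t$, so $C$ meets $G_{t'}$ for at most $k-1$ children $t'$ of $t$. It follows that
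\[
|C|\le k\Big(1+k\sum_{i=0}^{h-1}(k-1)^i\Big)=O_k\big((k-1)^h\big).
\]
Letting $h\to\infty$ proves the proposition.
\end{proof}
\end{document}
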